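\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\def\Log{\operatorname{Log}}

\numberwithin{equation}{section}

\begin{document}

\title[Primitive divisors on $y^2=x^3+ax$]{THE NUMBER OF PRIMITIVE DIVISORS IN
ELLIPTIC DIVISIBILITY SEQUENCES ON $y^{2}=x^{3}+ax$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $a$ be a fourth-power-free integer and $P$ a non-torsion point of
$y^{2}=x^{3}+ax$ over $\bQ(i)$. We show that the denominator of $x(\alpha P)$
has a primitive divisor for every Gaussian integer $\alpha$ with $|\alpha|>10$,
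and that this bound is best possible. For rational $P$ we obtain a uniform lower
bound for the number of primitive divisors of the denominator of $x(nP)$. There
is at least one for every $n \geq 4$, and there are at least two if $n \geq 7$
and $n$ is even, $n$ has a prime factor $p \equiv 1 \bmod 4$, or $x(P)$ is a square.
\end{abstract}

\maketitle

\section{Introduction}

A prime is a {\it primitive divisor} of a term of an integer sequence if it
divides that term and none of the earlier ones. Zsigmondy~\cite{Zs} proved in
1892 that $b^{n}-c^{n}$, with $b>c>0$ coprime, has such a divisor once $n>6$.
Schinzel~\cite{Sch} later found conditions under which there are two. For Lucas
and Lehmer numbers, Bilu, Hanrot and Voutier~\cite{BHV} obtained the optimal
bound $n>30$.

Now let $P$ be a rational point of infinite order on an elliptic curve, and let
$B_{n}=B_{n}(P)$ be the denominator of $x(nP)$. Silverman~\cite{Silv3} showed
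that only finitely many terms of this {\it elliptic divisibility sequence} lack
a primitive divisor. Uniform bounds for congruent number curves, with conditions
on $x(P)$ when $n$ is odd, are due to Everest, McLaren and Ward~\cite{EMW} and
to Ingram~\cite{Ingram}. For the curves $E_{a}: y^{2}=x^{3}+ax$, Ingram treated
$n=5$ and $7$, and the following results are known.

\begin{theorem}[Voutier, Yabuta \cite{VY}]
\label{thm:VY}
Let $a$ be a fourth-power-free integer and let $P \in E_{a}(\bQ)$ have infinite
order. For $n \geq 3$, the term $B_{n}$ has a primitive divisor provided that
$n$ is even, or $x(P)<0$, or $x(P)$ is a rational square.
\end{theorem}

\begin{theorem}[Verzobio \cite{Verz}]
With $a$ and $P$ as above, $B_{n}$ has a primitive divisor if $5 \mid n$, or if
$n$ is square-free and composite and its least prime factor is $1$ modulo $4$.
\end{theorem}

Verzobio's paper also repairs the treatment of multiples of $5$ in \cite{VY}.
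Voutier and Yabuta expected that for $n \geq 4$ no condition on $x(P)$ is needed.
Our aim is to remove that condition and, further, to count the primitive
divisors. Put
$$
r(n)=\frac{\gcd(n,2)}{2}\Bigl(1+\prod_{p^{k} \| n,\; p \equiv 1 \bmod 4}(2k+1)\Bigr).
$$
Thus $r(n) \geq 2$ unless every prime factor of $n$ is $3$ modulo $4$.

\begin{theorem}
\label{thm:count}
Let $a$ be a fourth-power-free integer and let $P \in E_{a}(\bQ)$ have infinite order.\\
{\rm (a)} If $n \geq 7$ and $n \neq 10$, then $B_{n}$ has at least $r(n)$ primitive divisors.\\
{\rm (b)} If $n \geq 7$ is odd and $x(P)$ is a rational square, then $B_{n}$ has
at least $2r(n)$ primitive divisors.\\
{\rm (c)} Each of $B_{4}$, $B_{5}$, $B_{6}$ has a primitive divisor, and $B_{10}$ has at least two.
\end{theorem}

We derive this from a result on a larger sequence. The Gaussian integers act on
$E_{a}$ through $i(x,y)=(-x,iy)$. For $P \in E_{a}(\bQ(i))$ of infinite order and
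$0 \neq \alpha \in \bZ[i]$, let $D_{\alpha}=D_{\alpha}(P)$ be the denominator of
$x(\alpha P)$. A Gaussian prime is a {\it primitive divisor} of $D_{\alpha}$ if it
divides $D_{\alpha}$ but no $D_{\beta}$ with $0<|\beta|<|\alpha|$.
Streng~\cite{Streng} proved that all but finitely many $D_{\alpha}$ have one, and
noticed that this gives several primitive divisors of $B_{n}$ for suitable large
$n$. His exceptional set depends on the curve and the point.

\begin{theorem}
\label{thm:gauss}
Let $a$ be a fourth-power-free rational integer, or a fourth-power-free Gaussian
integer with $a \not\equiv \pm 1+2i \bmod 4$. Let $P \in E_{a}(\bQ(i))$ have
infinite order, and suppose that $D_{\alpha}$ has no primitive divisor.\\
{\rm (a)} We have $|\alpha| \leq 10$.\\
{\rm (b)} If $a$ and $P$ are rational, then $\alpha$ divides one of $4$, $3+3i$,
$5+5i$, or is an associate of $10$.
\end{theorem}

\begin{remark}
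Both parts are sharp, since every index allowed in (b) occurs:
\begin{center}
\begin{tabular}{|r|c|l|}
\hline
$a$ & $P$ & $\alpha$ \\ \hline
$-12$ & $(-2,4)$ & $1,\ 1+i,\ 2,\ 4,\ 1 \pm 2i,\ 5+5i,\ 10$ \\
$-12$ & $(6,12)$ & $3 \pm i,\ 5$ \\
$3$ & $(1,2)$ & $2+2i$ \\
$-2$ & $(2,2)$ & $3$ \\
$-2$ & $(-1,1)$ & $3+3i$ \\ \hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
No index can be added to Theorem~\ref{thm:count}(a). For $(-2,4) \in E_{-12}(\bQ)$
we have $B_{1}=B_{2}=1$, $B_{4}=2^{2}$, $B_{5}=19^{2}$ and
$B_{10}=(5^{2} \cdot 13 \cdot 19)^{2}$. On $E_{-2}$, the point $(2,2)$ has
$B_{3}=1$, and for $(-1,1)$ the only primitive divisor of $B_{6}$ is $239$.
The first point also has exactly $r(n)$ primitive divisors for $n=7,8,9$, as
$B_{7}=449^{2}$, $B_{8}=(2^{2} \cdot 7 \cdot 47)^{2}$ and $B_{9}=(3^{2} \cdot 2521)^{2}$.
\end{remark}

\begin{remark}
The congruence condition on $a$ is used only to ensure that
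$x^{2}/a \not\equiv -1+2i \bmod 4$ on $E_{a}(\bQ(i))$. We have not been able to
treat points in this remaining class, which does not occur for rational $a$.
\end{remark}

The proof uses no height estimates, linear forms in logarithms or machine
computation. Section~2 recalls what we need about complex multiplication. In
Section~3 we show that a term without a primitive divisor yields units in a ray
class field of $\bQ(i)$. In Section~4, a group ring form of Skolem's
method~\cite{Skolem} turns these units into an identity in characteristic $2$.
Section~5 shows that the identity is false. The theorems are proved in
Sections~6 and~7.

\section{Complex Multiplication on $E_{a}$}

From now on $a$ and $P$ are as in Theorem~\ref{thm:gauss}. Put $K=\bQ(i)$,
$\cO=\bZ[i]$, $\pi=1+i$, $\lambda=1+2i$ and $S=(0,0)$. An element of $\cO$ is
{\it odd} if $\pi$ does not divide it. The {\it order} of an element of an
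$\cO$-module is a generator of its annihilator. Orders and primes are taken up
to units.

For a prime $q$, the points of $E_{a}(K)$ with $q$ in the denominator of $x$
form, together with $O$, an $\cO$-submodule. We call the order of $P$ in the
quotient its {\it order modulo} $q$. Then $q$ is a primitive divisor of
$D_{\alpha}$ exactly when $P$ has order $\alpha$ modulo $q$.

The function $t=x^{2}/a$ is the quotient map for the action of $\cO^{\times}$,
and is preserved by the isomorphisms between the curves $E_{a}$. With $t=t(P)$ we have
\begin{equation}
\label{eq:pi}
t(\pi P)=-\frac{(t+1)^{2}}{4t}, \qquad
1+\frac{1}{t(\pi P)}=\Bigl(\frac{t-1}{t+1}\Bigr)^{2}, \qquad
t(P+S)=\frac{1}{t}.
\end{equation}
So the points of order $1,\pi,\pi^{2},\pi^{3}$ are those with $t=\infty,0,-1,1$.

\begin{lemma}
\label{lem:cm}
{\rm (a)} Let $\alpha$ be an odd non-unit and $T$ a point of order $\alpha$. Then
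$K_{\alpha}=K(t(T))$ is abelian over $K$ with group
$G=(\cO/\alpha)^{\times}/\cO^{\times}$, acting by $t(T)^{\sigma}=t(\sigma T)$.
It is unramified outside $\alpha$. If $\varpi^{k} \| \alpha$, the inertia group at
the prime $\varpi$ is the image of $(\cO/\varpi^{k})^{\times}$.\\
{\rm (b)} Let $\varpi \nmid 2a$ be prime, and give it valuation $1$. Reduction at a
place above $\varpi$ is injective on points of order prime to $\varpi$. A point of
order $\varpi^{k}$, $k \geq 1$, lies in the formal group, and its parameter has
valuation $1/\#(\cO/\varpi^{k})^{\times}$.
\end{lemma}

\begin{proof}
The field $K_{\alpha}$ is the ray class field modulo $\alpha$, and the formal
group is a Lubin--Tate group. See \cite[Chapter~II]{Silv2} and \cite[Section~II.1]{dS}.
\end{proof}

Fix an embedding of $\overline{K}$ in $\overline{\bQ}_{2}$. Let $v$ be the valuation
with $v(\pi)=1$, and let $\log$ be the $2$-adic logarithm with $\log 2=0$. Then
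$v(\log(1+z))=v(z)$ if $v(z) \geq 3$, and $v(\log z) \geq 3$ for all $z \in K^{\times}$.

\begin{lemma}
\label{lem:min}
{\rm (a)} If $t(P)$ and $t(P)+1$ are units at an odd prime $q$, then $q \nmid a$.\\
{\rm (b)} We have $t(P) \not\equiv -1+2i \bmod 4$.
\end{lemma}

\begin{proof}
We have $x^{2}=at$ and $y^{2}=ax(t+1)$. So at a prime where $t$ is a unit and $t+1$
has even valuation, the valuations of $x$ and $a$ are $2k$ and $4k$ for some $k$.
This gives (a). Odd squares are $\pm 1$ modulo $4$, so $t \equiv -1+2i$ would give
$a/(-4)^{k} \equiv \pm 1+2i \bmod 4$, contrary to our hypothesis.
\end{proof}

Put $w=(1+\lambda t)/4$. The substitution $x=1+2ix'$,
$y=\pi^{3}\bigl(y'+((i-1)x'+1)/2\bigr)$ takes $E_{-\lambda}$ to
$y'^{2}+(i-1)x'y'+y'=x'^{3}-ix'^{2}$, and $w$ to $x'^{2}-ix'$. Modulo $\pi$ we
obtain the elliptic curve
$$
C: y^{2}+y=x^{3}+x^{2} \quad \text{over $\bF_{2}$}, \qquad \text{with } w=x^{2}+x.
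$$
Reduction identifies the points of odd order of $E_{-\lambda}$ with those of $C$.
In particular, $w(T)$ is integral and
\begin{equation}
\label{eq:disc}
t(T) \equiv -1+2i \bmod 4 \qquad \text{for every $T \neq O$ of odd order.}
\end{equation}

\begin{lemma}
\label{lem:C}
The following hold on $C$.\\
{\rm (a)} An associate $\tau$ of $\pi$ acts as the Frobenius map. Also
$x(iU)=x(U)+1$, $x(2U)=x(U)^{4}+1$ and
$$
x(U+V)+x(U-V)=(x(U)+x(V))^{-2}.
$$
{\rm (b)} There are four automorphisms $j$ with $w \circ j=w+1$, and they satisfy
$j\mu=\bar{\mu}j$ for $\mu \in \cO$.\\
{\rm (c)} For odd $\mu$ there is $e_{\mu} \in \bF_{2}$ with
$\sum_{V \in C[\mu]}x(U+V)=x(\mu U)+e_{\mu}$.
\end{lemma}

\begin{proof}
The map $\pi$ is inseparable of degree $2$, so it differs from Frobenius by an
automorphism commuting with $i$, that is, by a unit. The formulae follow from the
substitution and the group law. The eight automorphisms with $x \mapsto x+c$,
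$c \in \bF_{4}$, form a quaternion group, and (b) concerns those with
$c \notin \bF_{2}$. The sum in (c) is the pull-back by $\mu$ of a function over
$\bF_{2}$ whose only pole is a double pole at $O$.
\end{proof}

\section{Terms Without a Primitive Divisor}

\begin{lemma}
\label{lem:red}
{\rm (a)} If the prime $\varpi$ divides $\alpha$, then a primitive divisor of
$D_{\alpha}(\varpi P)$ is one of $D_{\varpi\alpha}(P)$.\\
{\rm (b)} If $\beta$ is odd and $s \geq 1$, then a primitive divisor of
$D_{\beta}(\pi^{s-1}P+S)$ is one of $D_{\pi^{s}\beta}(P)$.
\end{lemma}

\begin{proof}
If $\varpi P$ has order $\alpha$ and $\varpi \mid \alpha$, then $P$ has order
$\varpi\alpha$. Part (b) follows, as $S$ has order $\pi$ modulo every prime.
\end{proof}

Define $\psi_{\mu}$, up to sign, by
$\psi_{\mu}^{2}=\mu^{2}\prod (x-x(U))$, where $U$ runs over $E_{a}[\mu] \setminus \{O\}$.
For odd $\mu$ we have $\psi_{\mu}=\mu\prod(x^{2}-at(U))$, with $U$ now taken modulo
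$\cO^{\times}$. Comparing divisors and leading terms at $O$ gives, up to sign,
\begin{equation}
\label{eq:psi}
\psi_{\mu\nu}(P)=\psi_{\mu}(\nu P)\psi_{\nu}(P)^{|\mu|^{2}}, \qquad
\psi_{2\mu+1}=\psi_{\mu+1}^{2}\psi_{\mu}^{2}\bigl(x(\mu P)-x((\mu+1)P)\bigr).
\end{equation}

\begin{lemma}
\label{lem:2adic}
Let $m \geq 3$, $0 \neq \mu \in \pi^{m}\cO$ and $\gamma=1+\mu$.\\
{\rm (a)} $v(t(\mu P)) \leq 4-4m-|v(t(P))|$.\\
{\rm (b)} If $U \neq O$ has odd order, then
$\dfrac{t(\gamma P)-t(U)}{t(P)-t(U)} \equiv 1 \bmod \pi^{m+1}$.\\
{\rm (c)} $v(\log \psi_{\gamma}(P)) \geq m-3$.
\end{lemma}

\begin{proof}
Write $t=t(P)$. For (a) and (b) we work on $E_{1}$ over $\overline{\bQ}_{2}$.

(a) The points with $v(x) \leq -c$ form an $\cO$-module for each $c>0$, so we may
take $\mu=\pi^{m}$. If $v(t) \neq 0$, then $v(t(\pi P))=-|v(t)|-4$ by \eqref{eq:pi},
and we iterate. Let $v(t)=0$. If $v(t+1) \neq 2$, then $|v(t(\pi P))| \geq 2$. If
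$v(t+1)=2$, then $t \equiv 1 \bmod 4$ by Lemma~\ref{lem:min}(b), whence
$v(t(\pi P)+1) \geq 4$ and $v(t(\pi^{2}P)) \geq 4$. In both cases
$v(t(\pi^{3}P)) \leq -8$, and we iterate again.

(b) Put $p=x(P)/x(\mu P)$ and $q=1/(x(P)x(\mu P))$. Then $p=tq$, and
$v(p),v(q) \geq 2m-2$ by (a). The addition formula gives
$$
\frac{x(\gamma P)}{x(P)}-1=\frac{3p+q+pq-p^{2}-r}{(1-p)^{2}},
\qquad r^{2}=4(p+q)(1+pq).
$$
This has valuation at least $m+1$, and at least $m+2$ if $t \equiv 1 \bmod 4$.
Hence $v(t(\gamma P)/t-1)$ is at least $m+3$, respectively $m+4$. By \eqref{eq:disc}
and Lemma~\ref{lem:min}(b), $v(1-t(U)/t)$ equals $3$ if $t \equiv 1 \bmod 4$ and is
at most $2$ otherwise.

(c) The numbers $A_{\nu}=x(\nu P)\psi_{\nu}^{2} \in K^{\times}$ satisfy
$A_{\pi\nu}=A_{\nu}^{2}(1+1/t(\nu P))$. By (a) and induction, $v(\log A_{\nu}) \geq k$
whenever $\pi^{k} \mid \nu$. Now (c) is trivial for $m \leq 6$. For $m>6$ write
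$\mu=2\nu$, so that by \eqref{eq:psi}
$$
\log\psi_{\gamma}=2\log\psi_{\nu+1}+\log A_{\nu}
+\log\Bigl(1-\frac{x((\nu+1)P)}{x(\nu P)}\Bigr).
$$
The first term has valuation at least $m-3$ by induction, and the second at least
$m-2$. The third has valuation at least $2m-6$, by the proof of (b).
\end{proof}

We call $\theta \in K_{\alpha}^{\times}$ {\it invariant} if $\theta^{\sigma}/\theta$
is a unit for every $\sigma \in G$.

\begin{proposition}
\label{prop:unit}
Let $\alpha$ be an odd non-unit and $T$ a point of order $\alpha$.\\
{\rm (a)} The numbers $t(T)$ and $t(T) \pm 1$ are invariant. If $\alpha$ is not a
prime power, then $t(T)$ is a unit.\\
{\rm (b)} If $t(P) \equiv t(T)$ at a place above a prime $q \nmid 2\alpha$, then $q$
is a primitive divisor of $D_{\alpha}$.\\
{\rm (c)} If $D_{\alpha}$ has no primitive divisor, then $t(P)-t(T)$ is invariant.
\end{proposition}

\begin{proof}
We compare the valuations of conjugates place by place. Above $\pi$ they agree, by
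\eqref{eq:disc} and Lemma~\ref{lem:min}(b). They also agree above a totally
ramified prime, which covers the primes dividing $\alpha$ when $\alpha$ is a prime
power or $5$.

Let $q$ be an odd prime such that the prime-to-$q$ part $\beta$ of $\alpha$ is not a
unit. On $E_{1}$, the point $T$ reduces at places above $q$ to a point of order
$\beta$, so $t(T)$ and $t(T) \pm 1$ are units there. This proves (a). If
$t(P) \equiv t(T)$ at such a place, then $q \nmid a$ by Lemma~\ref{lem:min}(a), and
$P$ has order $\beta$ modulo $q$. This proves (b).

For (c), it remains to exclude such a congruence at a prime $q=\varpi$ dividing
$\alpha$, where $\alpha$ is neither a prime power nor $5$. Suppose that one holds,
and write $\alpha=\varpi^{k}\beta$.

{\it Step 1: $\varpi$ is unique.} The group $E_{a}(\cO/\varpi)$ contains a point of
order $\pi\beta$, so $\sqrt{2}\,|\beta| \leq |\varpi|+1$ by Hasse's bound. If two
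primes satisfy this, then both have norm $5$ and $\alpha=5$.

{\it Step 2: the norm.} At $\varpi$, write $P=U+P_{1}$, where $U$ has order $\beta$
and $P_{1}$ lies in the formal group with parameter of valuation at least $1$. The
conjugates of $t(T)$ congruent to $t(P)$ are the $t(U+V)$ with $V$ of order
$\varpi^{k}$. Since $t$ is unramified at the reduction of $U$, Lemma~\ref{lem:cm}(b)
shows that each $t(P)-t(U+V)$ has valuation $1/\#(\cO/\varpi^{k})^{\times}$. So, if
$t(P)=X/Y$ in lowest terms, then $\prod_{\sigma}(X-t(\sigma T)Y)$ equals $\varpi$ up
to a unit and a power of $\pi$. Therefore
$$
\Lambda_{\alpha}(P):=\sum_{\sigma \in G}\log\bigl(x(P)^{2}-at(\sigma T)\bigr)
=|G|\log(a/Y)+\log\varpi.
$$
Normalise $\varpi \equiv 1 \bmod \pi^{3}$ and put $m=v(\varpi-1)$. As
$\pi^{m}$ divides $|\varpi|^{2}-1$, which divides $|G|$, we get $v(\Lambda_{\alpha}(P))=m$.

{\it Step 3.} Put $Q=\varpi^{k-1}P$. M\"obius inversion and \eqref{eq:psi} give
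\begin{multline*}
\Lambda_{\alpha}(P)=\Lambda_{\beta}(\varpi Q)-\Lambda_{\beta}(Q)\\
+\#(\cO/\beta)^{\times}\bigl(\log\psi_{\varpi}(Q)+(|\varpi|^{2}-1)\log\psi_{\varpi^{k-1}}(P)\bigr).
\end{multline*}
Since $4$ divides $\#(\cO/\beta)^{\times}$, Lemma~\ref{lem:2adic}(b),(c) show that
$v(\Lambda_{\alpha}(P)) \geq m+1$, a contradiction.
\end{proof}

\section{A $2$-adic Condition}

Keep $\alpha$, $T$ and $G$ as above. Let $t \in K$ with $t \not\equiv -1+2i \bmod 4$,
and put $\epsilon=4/(1+\lambda t)$ and $\epsilon'=4/(1+\lambda\bar{t}\,)$. Then
\begin{equation}
\label{eq:eps}
v(\epsilon)=v(\epsilon') \geq 1 \qquad \text{and} \qquad v(\epsilon-\epsilon') \geq 3.
\end{equation}
The last inequality is clear if $v(\epsilon) \geq 2$, the residue field being $\bF_{2}$.
If $v(\epsilon)=1$, then $t \equiv 1 \bmod 4$, so $8 \mid \bar{t}-t$, and we use
$\epsilon-\epsilon'=\lambda\epsilon\epsilon'(\bar{t}-t)/4$.

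On $C$, put $h=w^{2}+w=x^{4}+x$ and
$$
c(U)=\sum_{\sigma \in G}h(\sigma T)\,w(\sigma^{-1}U) \qquad (O \neq U \in C[\alpha]).
$$
We call $\alpha$ {\it degenerate} if $c(U)=c(U')$ whenever $U$ and $U'$ have the same
order, and also whenever neither of them has prime power order.

\begin{proposition}
\label{prop:skolem}
If $t-t(T)$ is invariant for some $t$ as above with $t \neq 0,\pm 1$, then $\alpha$
is degenerate.
\end{proposition}

\begin{proof}
The completion of $K_{\alpha}$ is $L(i)$ with $L/\bQ_{2}$ unramified. Let
$z \mapsto z^{*}$ be its non-trivial automorphism over $L$, so that
$z^{*} \equiv z \bmod 2$ for integral $z$. We let it act on the coefficients of the
group ring $L(i)[G]$. For a family $(f_{\sigma})$ write
$[f]=\sum f_{\sigma}\sigma^{-1}$, and put
$\Log\theta=\sum\log(\theta^{\sigma})\sigma^{-1}$ and $\Sigma=\sum\sigma$.

{\it Step 1: a relation.} Take $U,U'$ as in the definition. By
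Proposition~\ref{prop:unit}(a), $t(U)/t(U')=(1-4w(U))/(1-4w(U'))$ is a unit. Hence
$\cL=-\frac{1}{4}\Log(t(U)/t(U'))$ is integral, $\Sigma\cL=0$, and
$$
\cL \equiv \sum_{\sigma}\bigl(w(\sigma U)+w(\sigma U')\bigr)\sigma^{-1} \bmod \pi.
$$
The group $G$ is transitive on the infinite places of $K_{\alpha}$. So, by
Minkowski's form of the unit theorem, the conjugates of one unit $\eta$ generate a
subgroup of finite index in the units. The $\Log$ of any unit therefore lies in
$\bQ[G]\Log\eta$. As $G$ is abelian,
\begin{equation}
\label{eq:rankone}
(\Log\theta)\,\cL^{*}=(\Log\theta)^{*}\cL
\end{equation}
for every unit $\theta$. For $\theta \in K^{\times}$ both sides vanish. If $\theta$ is
invariant, then $\theta^{|G|}$ is a unit times an element of $K$, so
\eqref{eq:rankone} holds for it too.

Put $w_{\sigma}=w(\sigma T)$ and
$$
w'_{\sigma}=\bigl(1+\lambda\,t(\sigma T)^{*}\bigr)/4
=(\lambda w_{\sigma}^{*}-i)/\bar{\lambda} \equiv w_{\sigma}+1 \bmod \pi.
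$$
For $\theta=t-t(T)$, the numbers $\theta^{\sigma}$ and $(\theta^{\sigma})^{*}$ are
$1-\epsilon w_{\sigma}$ and $1-\epsilon'w'_{\sigma}$, up to factors independent of
$\sigma$. Set
$$
F(z)=\sum_{k \geq 1}\frac{b_{k}z^{k}}{k}, \qquad b_{k}=[w^{k}]\cL^{*}-[w'^{k}]\cL.
$$
Then \eqref{eq:rankone} and \eqref{eq:eps} give
\begin{equation}
\label{eq:F1}
F(\epsilon')=\Bigl[\log\frac{1-\epsilon w}{1-\epsilon'w}\Bigr]\cL^{*}
=(\epsilon'-\epsilon)\bigl([w]\cL+O(\pi)\bigr).
\end{equation}

{\it Step 2: the zeros of $F$.} By Proposition~\ref{prop:unit}(a), \eqref{eq:F1} also
applies to $t=0,-1,1$, where $\epsilon=\epsilon'$. So $F$ vanishes at $0$, $4$, $2i$
and $1-i$. The series $F(\pi z)$ has integral coefficients tending to $0$, hence
$$
F(\pi z)=\Pi(z)H(z), \qquad \Pi(z)=z(z-4/\pi)(z-\pi)(z+i),
$$
where $H$ is a series of the same kind.

We have $v(\pi^{k}/k) \geq 4$ for $k \geq 5$, except that $v(\pi^{8}/8)=2$. Moreover
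$b_{8} \equiv \Sigma\cL=0 \bmod 2$. So modulo $4$, $F(\pi z)$ is a polynomial of degree
at most $4$, and $H$ is constant. The coefficient of $z^{3}$ in $\Pi$ is a unit of
$\bZ_{2}[i]$, so comparing coefficients of $z^{3}$ gives
$H \equiv \pi^{3}b_{3} \bmod \pi^{4}$. For the given $t$ we have
$\Pi(\epsilon'/\pi) \neq 0$, and so
\begin{equation}
\label{eq:F2}
F(\epsilon')=\kappa\bigl(b_{3}+O(\pi)\bigr) \qquad \text{with } \kappa \in K^{\times}.
\end{equation}

{\it Step 3.} Modulo $\pi$ we have $b_{3} \equiv [h]\cL \equiv (1+\tau)[w]\cL$, with
$\tau$ viewed in $G$. Suppose that this is non-zero. Then $[w]\cL$ is non-zero too.
By \eqref{eq:F1} and \eqref{eq:F2}, $(\epsilon'-\epsilon)/\kappa$ is a unit of
$\bZ_{2}[i]$, and so $b_{3} \equiv [w]\cL$. This says $\tau[w]\cL \equiv 0$, which is
absurd. Hence $[h]\cL \equiv 0$. Its coefficient at the identity is $c(U)+c(U')$.
\end{proof}

\section{Degenerate Indices}

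In this section we work on $C$ over $\overline{\bF}_{2}$. In sums over torsion
points we set $w(O)=h(O)=0$. The first lemma says that $w$ is its own Fourier
transform, as is classical for Eisenstein series of weight one.

\begin{lemma}
\label{lem:fourier}
For odd $\alpha$ there is a perfect pairing
$\{\,,\}: C[\alpha] \times C[\alpha] \to \overline{\bF}_{2}^{\times}$ with
$\{\mu U,V\}=\{U,\mu V\}$ for $\mu \in \cO$ and $\sum_{U}\{U,V\}w(U)=w(V)$.
\end{lemma}

\begin{proof}
Let $z=x/y$, so that $x=z^{-2}+O(1)$ and $z(-R)=z(R)+O(z^{4})$ near $O$. For
$O \neq V \in C[\bar{\alpha}]$, let $f=z^{-1}+\cdots$ have divisor
$\alpha^{*}((V)-(O))$. Then $e(U,V)=f(R+U)/f(R)$ is the Weil pairing of
$C[\alpha]$ with $C[\bar{\alpha}]$ (see \cite[Exercise~3.15]{Silv1}). It is perfect,
and $e(\mu U,V)=e(U,\bar{\mu}V)$. We have
$$
f(R)^{2}=\sum_{U \in C[\alpha]}e(U,-2V)\,x(R+U), \qquad f(R)f(-R)=x(\alpha R)+x(V).
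$$
In the first identity the difference of the two sides has no poles and transforms
by a non-trivial character. In the second, divisors and leading terms agree.

The difference of the left-hand sides vanishes at $O$. So, with
$\hat{x}(V)=\sum_{U \neq O}e(U,V)x(U)$, we get $\hat{x}(2V)=x(V)+e_{0}$, where
$e_{0} \in \bF_{2}$ is the value of $x(\alpha R)+x(R)$ at $O$. Hence
$$
\sum_{U}e(U,4V)w(U)=\hat{x}(2V)^{2}+\hat{x}(4V)=x(V)^{2}+x(2V)=w(V)^{2}+1.
$$
Now put $\{U,V\}=e(U,4j\tau^{-1}V)$, with $j$ as in Lemma~\ref{lem:C}(b). For $V=O$
the required sum vanishes, because $w$ is constant on orbits of size $4$.
\end{proof}

\begin{proposition}
\label{prop:nondeg}
Let $\alpha$ be odd and divide neither $3$ nor $5$. If $|G[2]| \leq 2$, or if
$\alpha$ is square-free, then $\alpha$ is not degenerate.
\end{proposition}

Suppose that $\alpha$ is degenerate. In $\overline{\bF}_{2}[G]$ we then have
\begin{equation}
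\label{eq:deg}
(1+\tau)[w]^{2}=[h][w]=c(T)\Sigma.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:nondeg} when $|G[2]| \leq 2$}

Multiplying \eqref{eq:deg} by $1+\tau$ gives
$0=[h]^{2}=\sum h(\sigma T)^{2}\sigma^{-2}$. So $\sum_{g \in G[2]}h(gU)=0$ for every
$U$ of order $\alpha$. If $|G|$ is odd, then the distinct values $w(\sigma T)$ all lie
in $\bF_{2}$. Hence $|G|=1$ and $\alpha=1 \pm 2i$, which was excluded.

Let $G[2]=\{1,g\}$, and lift $g$ to $\cO$. For each $U$ of order $\alpha$ we have
$w(gU)=w(U)+1$, so $gU=jU$ for one of the four $j$. Since $jU$ has order
$\bar{\alpha}$, we may take $\alpha=n \in \bZ_{>0}$. Now $g$ commutes with $i$ while $j$
anticommutes with it, so $g-j$ kills no $C[p]$ with $p \mid n$. Its kernel on $C[n]$
is therefore a cyclic group, and contains at most $\varphi(n)$ points of order
$\alpha$. Thus $\#(\cO/n)^{\times} \leq 4\varphi(n)$, that is,
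$$
\prod_{p^{k} \| n}p^{k-1}\bigl(p-(-1)^{(p-1)/2}\bigr) \leq 4.
$$
This forces $n=3$ or $5$, again a contradiction.

\subsection{Proof of Proposition~\ref{prop:nondeg} when $|G[2]| \geq 4$}

Here $\alpha$ is square-free and not prime. Step~3 below is a reciprocity law for
sums like the elliptic Dedekind sums of Sczech~\cite{Sczech}, and Step~4 is a
density argument in the spirit of Sinnott~\cite{Sinnott}.

The left side of \eqref{eq:deg} is supported on at most two cosets of $G^{2}$, which
has index at least $4$. So $c(T)=0$, and $c(U)=0$ unless $U$ has prime order
$\varpi$, in which case we write $c(U)=c_{\varpi}$.

For an $\cO^{\times}$-invariant function $f$ put
$\langle f \rangle=\sum_{\sigma}f(\sigma T)$. Then $\langle 1 \rangle=0$. If $f$ is
defined over $\bF_{2}$, then $\langle f^{2} \rangle=\langle f \rangle$, because
$f^{2}=f \circ \tau$. We write $x_{\mu}$, $w_{\mu}$, $h_{\mu}$ for the composites of
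$x$, $w$, $h$ with $\mu \in \cO$. The letter $\varpi$ denotes a prime factor of
$\alpha$, and $\beta=\alpha/\varpi$.

{\it Step 1.} We show that
\begin{equation}
\label{eq:hw}
\langle h_{\nu}w_{\mu} \rangle=\sum_{\varpi \nmid \mu\nu}c_{\varpi}
\qquad \text{if } \gcd(\mu,\nu,\alpha)=1.
\end{equation}
If $\nu$ is prime to $\alpha$, we may take $\nu=1$. Then Lemma~\ref{lem:fourier} gives
$$
\langle hw_{\mu} \rangle=\sum_{U \neq O}\{U,\mu T\}c(U)
=\sum_{\varpi}c_{\varpi}\sum_{O \neq U \in C[\varpi]}\{U,\mu T\}
=\sum_{\varpi \nmid \mu}c_{\varpi}.
$$
Next let $\varpi \mid \nu$. Choose $\nu' \equiv \nu \bmod \beta$ with
$\nu' \equiv 1 \bmod \varpi$. Represent the points $\sigma T$ as $U+V$, where $U$ runs
over the points of order $\beta$ modulo $\cO^{\times}$ and $V$ over all points of
order $\varpi$. Summing over $V$ by Lemma~\ref{lem:C}(c), we get
\begin{align*}
\langle h_{\nu}w_{\mu} \rangle &=\sum_{U}h(\nu U)\bigl(w(\varpi\mu U)+w(\mu U)\bigr)\\
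&=\sum_{U}\bigl(h(\nu U)+h(\varpi\nu U)\bigr)w(\varpi\mu U)
=\langle h_{\nu'}w_{\varpi\mu} \rangle.
\end{align*}
Now \eqref{eq:hw} follows by induction on the number of $\varpi$ dividing $\nu$.

{\it Step 2.} Let $\gcd(\mu,\nu,\alpha)=1$, where $\alpha$ divides neither $\mu$ nor
$\nu$, and put $u=x_{\mu}+x_{\nu}$. We show that
\begin{equation}
\label{eq:cube}
\langle u \rangle=\langle u^{3} \rangle=0.
\end{equation}
We may assume that $\mu \not\equiv \pm\nu \bmod \alpha$. Choose $\rho,\rho'$ with
$\tau\rho \equiv \mu+\nu$ and $\tau\rho' \equiv \mu-\nu \bmod \alpha$. By
Lemma~\ref{lem:C}(a), $x_{\rho}+x_{\rho'}=1/u$ at each $\sigma T$, so there
$$
(h_{\mu}+h_{\nu})(w_{\rho}+w_{\rho'})=(u^{4}+u)(u^{-2}+u^{-1})=u^{3}+u^{2}+1+u^{-1}.
$$
The right side of \eqref{eq:hw} is a function of $\mu$ plus a function of $\nu$. So
the four terms on the left cancel on applying $\langle\;\rangle$. With
$\ell(\mu)=\langle x_{\mu}+x \rangle$, we obtain
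\begin{equation}
\label{eq:ell}
\langle u^{3}+u \rangle=\langle u^{-2} \rangle=\ell(\mu+\nu)+\ell(\mu-\nu).
\end{equation}
It now suffices to prove that $\ell(\mu)=0$ whenever $\alpha \nmid \mu$.

Fix $\varpi$. Represent the $\sigma T$ as $U+V$, now with $V$ taken modulo
$\cO^{\times}$ and $U$ unrestricted. There is an even number of $U$, so
$s_{\varpi}=\sum x(U+V)$ does not depend on the representatives $V$. If
$\varpi \nmid \mu$, then $\sum x(\mu U+\mu V)$ equals $s_{\varpi}$ when $\mu$ is prime
to $\alpha$. Otherwise it is $0$, since each value $\mu U$ occurs an even number of
times. Thus $\ell(\mu)$ is $0$ or $s_{\varpi}$, respectively.

Take $\mu \equiv 0 \bmod \varpi$ with $\mu \equiv 1 \bmod \beta$, and apply
\eqref{eq:ell} with $\nu=1$ and $\nu=i$. The right sides are $s_{\varpi}$ and $0$. The
left sides are equal, as the change replaces $u$ by $u+1$. So $s_{\varpi}=0$, as required.

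{\it Step 3.} For odd $\mu$ define rational functions of $w$ by
$$
\xi_{\mu}=e_{\mu}+\sum_{V}\frac{1}{w+w(V)}, \qquad Z=\sum_{\sigma}\frac{1}{w+w(\sigma T)},
$$
where $V$ runs over $C[\mu] \setminus \{O\}$ modulo $\cO^{\times}$. Grouping
$\pm V,\pm iV$ in Lemma~\ref{lem:C}(c) gives $\xi_{\mu}^{2}=x_{\mu}+x$. Also
$d\xi_{\mu}/dw=\xi_{\mu}^{2}+e_{\mu}$. For coprime odd $\mu,\nu$ with
$\alpha \nmid \mu$, put
$$
R(\mu,\nu)=\sum_{V}\xi_{\nu}(V)Z(V)^{2},
$$
with the same range for $V$. For fixed $\mu$, this depends only on $\pm\nu$ modulo $\mu$.

Suppose also that $\alpha \nmid \nu$. The form $\xi_{\mu}\xi_{\nu}Z^{2}dw$ is regular
at $w=\infty$, so the residue theorem and \eqref{eq:cube} give
\begin{align*}
R(\mu,\nu)+R(\nu,\mu) &=\langle d(\xi_{\mu}\xi_{\nu})/dw \rangle\\
&=\langle (\xi_{\mu}+\xi_{\nu})^{3}+\xi_{\mu}^{3}+\xi_{\nu}^{3}
+e_{\mu}\xi_{\nu}+e_{\nu}\xi_{\mu} \rangle=0.
\end{align*}
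Extend $R$ by symmetry to the case $\alpha \mid \mu$.

We claim that $R(\mu,\nu)$ always depends only on $\nu$ modulo $\pi\mu$. Only the
case $\alpha \mid \mu$ needs proof. Let $\rho$ be any associate of $\pi$, and put
$\mu'=\mu-\rho\nu$ and $\nu'=\nu-\bar{\rho}\mu$. Then $\nu,\mu',\nu'$ are prime to
$\alpha$, while $\nu+\nu'=-\bar{\rho}\mu'$ and $\mu+\mu'=-\rho\nu'$. Hence
$$
R(\mu,\nu)=R(\mu',\nu)=R(\mu',\nu')=R(\mu,\nu'),
$$
which proves the claim. Every complex number outside $\cO$ is at distance less than
$1$ from $\pi\cO$. So Euclid's algorithm reduces any pair to one in which $\mu$ is a
unit and the sum is empty. Therefore $R$ vanishes identically.

{\it Step 4.} Let $V$ have order $\lambda^{k}$ with $k \geq 2$, and put $m=5^{k-1}$.
Since $\tau^{4}=-4$, the class of $\tau$ generates
$(\cO/\lambda^{k})^{\times}/\cO^{\times}$. So $w(V)$ generates $\bF=\bF_{2^{m}}$, and its
conjugates are the values of $w$ at the points of order $\lambda^{k}$. Hence
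$$
\operatorname{Tr}_{\bF/\bF_{2}}\bigl(\xi_{\nu}(V)Z(V)^{2}\bigr)
=R(\lambda^{k},\nu)-R(\lambda^{k-1},\nu)=0
$$
for all odd $\nu$ prime to $\lambda$. If $\nu \equiv \tau^{l+2}$ and
$\nu' \equiv \tau^{l+1} \bmod \lambda^{k}$, then
$\xi_{\nu}(V)+\xi_{\nu'}(V)=w(V)^{2^{l}}$. So $Z(V)^{2}$ is orthogonal to all conjugates
of $w(V)$ under the trace form.

Let $\bF'=\bF_{2^{m/5}}$ and let $N$ be the kernel of the trace from $\bF$ to $\bF'$.
The $m$-th cyclotomic polynomial is irreducible over $\bF_{2}$, so $N$ is a simple
Galois module by the normal basis theorem. The span of the conjugates of $w(V)$
contains the non-zero element $w(V)+w(V)^{2^{m/5}}$ of $N$, and hence all of $N$.
It follows that $Z(V) \in \bF'$.

Now $\tau^{4m/5}V=V+V_{0}$ with $V_{0}$ of order $\lambda$, so $Z(V+V_{0})=Z(V)$. As $k$
varies, some $V_{0}$ occurs for infinitely many $V$. Thus $Z$, as a function on $C$,
is invariant under translation by $C[\lambda]$. Its poles are the points of order
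$\alpha$. But $\alpha$ is square-free, so a translation by $C[\lambda]$ can change
whether $\lambda$ divides the order of such a point. This contradiction proves the
proposition. \hfill $\square$

\begin{corollary}
\label{cor:main}
If the odd part of $\alpha$ divides neither $3$ nor $5$, then $D_{\alpha}$ has a
primitive divisor.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:red}(b) we may assume that $\alpha$ is odd. If $|G[2]| \geq 4$, we
may also replace $\alpha$ by its radical, by Lemma~\ref{lem:red}(a). This leaves
$|G[2]|$ unchanged, so the radical divides neither $3$ nor $5$. Now apply
Lemma~\ref{lem:min}(b) and Propositions~\ref{prop:unit}(c), \ref{prop:skolem}
and~\ref{prop:nondeg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}

We need some classical results. Here $F_{k}$ and $L_{k}$, $k \geq 0$, are the
Fibonacci and Lucas numbers.

\begin{lemma}
\label{lem:dio}
{\rm (a)} In positive integers, each of $x^{2}-8y^{4}=1$ and $x^{4}+1=2y^{2}$ implies $y=1$.\\
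{\rm (b)} In positive integers, $x^{2}+1=2y^{4}$ implies $x=1$ or $239$.\\
{\rm (c)} $L_{k}$ is a square only for $k=1,3$, and twice a square only for $k=0,6$.
\end{lemma}

\begin{proof}
Part (a) follows from the classical descents for $x^{4} \pm y^{4}=2z^{2}$
(see \cite{Mordell}); for the first equation, factorise $(x^{2}-1)/4$. Part (b) is
due to Ljunggren~\cite{Lj}, and (c) to Cohn~\cite{Cohn}.
\end{proof}

Suppose that $D_{\alpha}$ has no primitive divisor, and write $\alpha=\pi^{s}\beta$
with $\beta$ odd. By Corollary~\ref{cor:main} and complex conjugation, we may assume
that $\beta \in \{5,3,\lambda,1\}$. We shall use repeatedly that $t \neq 0,\pm 1,\infty$
at a point of infinite order.

For $\beta \neq 1$, put $Q=P$ if $s=0$ and $Q=\pi^{s-1}P+S$ otherwise. By
Lemma~\ref{lem:red}(b), $D_{\beta}(Q)$ has no primitive divisor. By \eqref{eq:pi}, if
$s \geq 2$ then $1+t(Q)$ is a square in $K$, and is a rational square when $a$ and $P$
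are rational. Write $t(Q)=X/Y$ in lowest terms. The values of $t$ at the points of
order $\lambda$, $3$, $5$ are the roots of
\begin{gather*}
\Psi_{\lambda}=\lambda X+Y, \qquad \Psi_{3}=3X^{2}+6XY-Y^{2},\\
\Psi_{5}=X^{4}+12X^{3}Y-26X^{2}Y^{2}-52XY^{3}+Y^{4}.
\end{gather*}
By Proposition~\ref{prop:unit}(b), every prime factor of $\Psi_{\beta}(X,Y)$ divides $2\beta$.

If $\beta=3$ or $5$, then $t=t(Q)$ is rational. Indeed, the roots $t_{1},t_{2},\dots$
of $\Psi_{\beta}$ are real, so $K_{\beta}$ is a CM field. By
Proposition~\ref{prop:unit}(c), $\eta=(t-t_{1})/(t-t_{2})$ is a unit, so
$\eta/\bar{\eta}$ is a root of unity. By \eqref{eq:eps} it is $1$ modulo $\pi^{3}$.
Hence $\eta=\bar{\eta}$ and $t=\bar{t}$.

\subsection{$\beta=5$}
\label{sub:5}

Write $(t(Q)+1)/2=b/c$ with $b,c$ coprime integers, and put $z=b+c$. Then
$c^{4}\Psi_{5}(t(Q),1)=16(z^{4}-20b^{2}c^{2})$. The last factor has no prime divisors
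but $2$ and $5$, and is not divisible by $25$. It is $1$ or $12$ modulo $16$. So
$z^{4}-20b^{2}c^{2} \in \{1,-4,-20\}$.

Recall that the non-negative solutions of $x^{2}-5y^{2}=\pm 4$ are the pairs
$(L_{k},F_{k})$, the sign being $(-1)^{k}$. In the first case $2z^{2}$ is a Lucas
number, and in the second $z^{2}$ is. Lemma~\ref{lem:dio}(c) gives $(z^{2},|bc|)=(1,0)$,
$(9,2)$ or $(4,1)$, so $t(Q)=3$. In the third case $5 \mid z$ and
$z^{2}/5=F_{2k}=F_{k}L_{k}$ for some $k$. Since $\gcd(F_{k},L_{k}) \mid 2$ and
$5 \nmid L_{k}$, we get $k \in \{0,1,3,6\}$. Only $k=0$ is possible, so $t(Q)=-3$.

Thus $t(Q)=\pm 3$. If $s \geq 2$, then $t(Q)=3$, and so $t(\pi^{s-2}P)=-3$ or $-1/3$.
For neither value is $1+1/t$ a square in $K$. By \eqref{eq:pi}, $s \leq 2$.

\subsection{$\beta=3$}

We must exclude $s \geq 4$ for part (a) and $s \geq 2$ for part (b). In both cases
$1+t(Q)$ is a rational square. For (a), this is because it is rational, is a square
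in $K$, and is $1$ modulo $16$ by Lemma~\ref{lem:2adic}(a).

So $Y=b^{2}$ and $X+Y=c^{2}$ with $b,c$ coprime positive integers, and
$\Psi_{3}=3c^{4}-4b^{4}$ is not divisible by $9$. Working modulo $16$, we find that
$$
4b^{4}-1=3c^{4}, \qquad c^{4}-1=108(b/3)^{4} \qquad \text{or} \qquad b^{4}-1=12(c/2)^{4}.
$$
In the first case $2b^{2}-1$ is a fourth power, so $b=c=1$ by Lemma~\ref{lem:dio}(a),
and $X=0$. In the other cases let $z=c$ or $z=b$, respectively. Then $z>1$ and
$z^{2}+1$ is twice a fourth power, so $z=239$. This is impossible, as $7 \,\|\, 239^{4}-1$.

\subsection{$\beta=\lambda$}

Let $s \geq 2$. Then $Y$ is a square up to a unit. So if $\lambda \mid \Psi_{\lambda}$,
then $\lambda^{2} \mid Y$ and $\lambda \,\|\, \Psi_{\lambda}$.

In part (b), $X$ and $Y$ are rational integers, and
$|\Psi_{\lambda}|^{2}=(X+Y)^{2}+4X^{2}$ is not divisible by $16$, so it divides $40$.
Then $|Y|<25$, so it divides $8$. This leaves only $t(Q)=-1/3$, for which $1+t(Q)$ is
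not a square. Hence $s \leq 1$.

For part (a) we must exclude $s \geq 5$. By \eqref{eq:pi} and
Lemma~\ref{lem:2adic}(a), we can write $t(\pi^{s-2}P)=b^{2}/d$ with $b,d \in \cO$
coprime and $16 \mid d$. We may then take $X=-4b^{2}d$ and $Y=(b^{2}+d)^{2}$. Odd fourth
powers are $1$ modulo $8$, so $\Psi_{\lambda} \equiv 1 \bmod 8$, and therefore
\begin{equation}
\label{eq:lambda}
\Psi_{\lambda}=b^{4}-(2+8i)b^{2}d+d^{2}=1.
\end{equation}
With $z=d-(1+4i)b^{2}$, this says that the coprime integers $(z \pm 1)/2$ have product
$2i\lambda b^{4}$. Factorising and working modulo $8$, we find $f,g \in \cO$ with
$f^{4}g^{4}=b^{4}$ and $\lambda f^{4}-2ig^{4}=1$. So
$(\lambda f^{2},\pi\lambda fg^{2}) \in E_{-\lambda}(K)$.

The map $x$ embeds $E_{-\lambda}(K)/\pi E_{-\lambda}(K)$ in the subgroup of
$K^{\times}/K^{\times 2}$ generated by $i$ and $\lambda$ (see \cite[Section~X.4]{Silv1}).
The class of $i$ is not attained, since $i(M^{4}+\lambda N^{4})$ is $i$ modulo $2$ or
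has valuation $3$ for coprime $M,N \in \cO$. So the quotient has order $2$, and
$E_{-\lambda}(K)$ is finite. Reduction modulo $\bar{\lambda}$ shows that it has at most
ten points, and these are the points with $x=\infty,0,\pm 1,\pm\lambda$. Hence
$f^{4}=g^{4}=b^{4}=1$. Now \eqref{eq:lambda} and $16 \mid d$ give $d=0$, a contradiction.

\subsection{$\beta=1$}

We must exclude $s \geq 7$ for part (a) and $s \geq 5$ for part (b). Write
$t=t(\pi^{s-4}P)=X/Y$ in lowest terms. An odd prime dividing $X^{2}+6XY+Y^{2}$ does not
divide $a$, by Lemma~\ref{lem:min}(a), and $t(\pi^{s-3}P) \equiv 1$ modulo it. It would
be a primitive divisor of $D_{\alpha}$, so there is no such prime.

In part (a) it follows that $\eta=(t+3-2\sqrt{2})/(t+3+2\sqrt{2})$ is a unit of the CM
field $K(\sqrt{2})$. Since $v(t) \leq -8$, we have $\eta \equiv 1 \bmod \pi^{3}$, and $t$
is rational as before. So in both parts $1+1/t$ is a rational square, and $X=b^{2}$,
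$X+Y=c^{2}$ with $b,c$ coprime positive integers. Then
$X^{2}+6XY+Y^{2}=(c^{2}+2b^{2})^{2}-8b^{4}$.

If $c$ is odd, this equals $1$, so $b=c=1$ by Lemma~\ref{lem:dio}(a), and $Y=0$. If
$c=2c_{1}$, then $(b^{2}-2c_{1}^{2})^{2}-8c_{1}^{4}=1$, so $c_{1}=1$ and $b^{2}-2=\pm 3$.
Both are impossible, and Theorem~\ref{thm:gauss} is proved. \hfill $\square$

\section{Proof of Theorem~\ref{thm:count}}

Let $a$ and $P$ be rational. If $P$ has order $\alpha$ modulo a Gaussian prime $q$, it
has order $\bar{\alpha}$ modulo $\bar{q}$. The rational prime below $q$ is then a
primitive divisor of $B_{n}$, where $\alpha\cO \cap \bZ=n\bZ$. In particular, ideals
$\alpha\cO$ that are neither equal nor conjugate give different rational primes.

\subsection{Proof of part (a)}

We count the ideals with $\alpha\cO \cap \bZ=n\bZ$. At a prime $p$ with $p^{k} \| n$,
there are two choices if $p=2$, one if $p \equiv 3 \bmod 4$, and $2k+1$ if
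$p \equiv 1 \bmod 4$. Exactly $\gcd(n,2)$ of these ideals are self-conjugate, so there
are $r(n)$ up to conjugation. The indices in Theorem~\ref{thm:gauss}(b) belong to
$n \leq 6$ and $n=10$, and part (a) follows.

\subsection{Proof of part (b)}

As in \cite{EMS}, we lift $P$ through an isogeny. Since $x(P)$ is a square,
$P=\pi P'$ with $P' \in E_{a}(K)$. Also $1+1/t(P)=y(P)^{2}/x(P)^{3}$ is a rational square,
so $t(P') \in \bQ$ by \eqref{eq:pi}. The conjugate of $P'$ is therefore a unit multiple
of $P'$, and the orders of $P'$ modulo $q$ and $\bar{q}$ are conjugate.

For each $\alpha$ counted above, both $D_{\alpha}(P')$ and $D_{\pi\alpha}(P')$ have a
primitive divisor, by Corollary~\ref{cor:main}. Modulo either of these, $P$ has order
$\alpha$. This gives $2r(n)$ rational primes.

\subsection{Proof of part (c)}

For $n=6$, take $\alpha=6$ in Theorem~\ref{thm:gauss}(b).

Let $Q=P$ or $P+S$. By Subsection~\ref{sub:5}, $D_{5}(Q)$ has a primitive divisor unless
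$t(Q)=\pm 3$. In that case $D_{\lambda}(Q)$ has one, since $\Psi_{\lambda}(\pm 3,1)$ is
divisible by $2+3i$ or $2+i$. This gives a primitive divisor of $B_{5}$ and one of
$B_{10}$. A second for $B_{10}$ comes from $\alpha=2\lambda$.

The case $n=4$ is contained in Theorem~\ref{thm:VY}. \hfill $\square$

\end{document}
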